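\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\title{A short proof of the asymptotic for permutations fixing a $k$-set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p(k)$ be the limiting probability that a large random permutation leaves
some set of size $k$ invariant. Green and Sawhney proved that
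$p(k)\sim f(\{\log_2k\})k^{-\delta}(\log k)^{-3/2}$, where
$\delta=1-\frac{1+\log\log2}{\log2}$ and $f$ is a smooth, positive, almost
constant function on $\R/\Z$. We give a much shorter proof of their theorem,
including their explicit description of $f$. The tools are moment calculations
and one estimate of Ford for uniform order statistics.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\part{Introduction and setup}

\section{Introduction}

\subsection{Main result and history}

Asking whether a random permutation has an invariant set of a given size is a
model for Erd\H{o}s's multiplication table problem, with cycle lengths in place
of logarithms of prime factors. Let $p(k)$ be the limit of the probability of an
invariant set of size $k$, as the degree tends to infinity. Early bounds for
$p(k)$ are due to {\L}uczak and Pyber \cite{LP} and to Diaconis, Fulman and
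Guralnick \cite{DFG}. Pemantle, Peres and Rivin \cite{PPR} showed that
$p(k)=k^{-\delta+o(1)}$, where
\[ \delta=1-\frac{1+\log\log2}{\log2}. \]
Eberhard, Ford and Green \cite{EFG}, adapting Ford's work on divisors
\cite{Ford}, found the order of magnitude $k^{-\delta}(\log k)^{-3/2}$; see
Burnette \cite{Bur} for Ewens permutations. The asymptotic formula was obtained
by Green and Sawhney \cite[Theorem 1.1]{GS}. The purpose of this paper is to
give a simpler proof of it.

\begin{theorem}[Green--Sawhney]\label{thm:main}
Put
\[ g(x)=\sum_{j\in\Z}(\log2)^{j-x}\big(1-e^{-2^{j-x}}\big),\qquad
c_0=\Big(\frac\pi2\Big)^{1/2}(\log2)^{3/2}e^{\gamma(\frac1{\log2}-1)}, \]
and let $\mu,\mu'$ be the measures in Propositions \ref{prop:mu} and
\ref{prop:mu2}. Then $f=c_0\,g*\mu*\mu'$ is a smooth, strictly positive function
on $\R/\Z$, and
\[ p(k)=(1+o(1))f(\{\log_2k\})k^{-\delta}(\log k)^{-3/2}. \]
Moreover $\max f/\min f\le\max g/\min g<1+2\cdot10^{-7}$.
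\end{theorem}

Some remarks on the proof are in order.

\begin{enumerate}
\item The heart of \cite{GS} is a Poisson approximation. It is proved there by
an analysis of rank profiles and a multivariate local limit theorem, at a
carefully constructed ``jump step'' among the longest cycles. We set aside a few
cycles of \emph{intermediate} length instead. Suitable cycles exist with
overwhelming probability, and on their scale the subset sums of all the other
cycles are equidistributed, by a second moment estimate. After that the Poisson
law takes half a page and needs no Fourier analysis.

\item We index our random walks by cycles, whereas \cite{GS} indexes them by
dyadic scales. The weights in the definitions of $\mu$ and $\mu'$ then come
directly from a formula of Ford \cite{Smirnov} for order statistics. We need no
ladder heights, no local limit theorem for conditioned walks, and no passage
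between two descriptions of the measures. It also suffices that the walks grow
like $i^{1/7}$, which follows from a union bound.

\item Much is borrowed. From \cite{GS} we take the statement, the statistics
$\varrho$ and $\tau$, the change of measure, and the calculation of $\widehat g$.
The ideas of restricting to walks of regular growth, of using a dyadic range
containing many cycles, and of controlling $\varrho$ and $\tau$ by second moments
are also theirs. The role of almost positive walks was discovered by Ford
\cite{Ford}, and Lemmas \ref{lem:det} and \ref{lem:ltg} are versions of
arguments in \cite{Ford,EFG}. Lemma \ref{lem:poisson} is a variant of a theorem
of Erd\H{o}s and Hall \cite{EH} on subset sums in abelian groups; the count of
matrices in its proof has a counterpart in \cite[Section 9]{GS}. Sorting pairs
of subsets by their first disagreement is a standard device \cite{EFG,PS}. The
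independence of the two ends of a conditioned bridge is familiar from branching
processes \cite{ABKV}.

\item No result of \cite{GS} or \cite{EFG} is used. Beyond textbook facts, we
quote only the Poisson limit law for cycle counts and Theorem \ref{thm:ford}
below. We do not address the conjecture in \cite{GS} that $f$ is not constant.
\end{enumerate}

\subsection{The statistic $\varrho$ and the measure $\mu$}

Throughout, $c=-\frac{\log\log2}{\log2}=0.52876\ldots$, so that $2^{-c}=\log2$.
Let $u_1<u_2<\cdots$ be the points of a Poisson process of rate $1$ on
$[0,\infty)$, and define
\begin{equation}\label{eq:rho}
\varrho(\ell)=2^{u_\ell-\ell}\,\#\Big\{\eps\in\{0,1\}^\ell:
1-2^{-u_\ell}\le\sum_{i\le\ell}\eps_i2^{-u_i}\le1\Big\}.
\end{equation}

\begin{proposition}\label{prop:mu}
There is a finite, nonzero, positive Borel measure $\mu$ on $\R/\Z$ such that,
for every continuous $\psi$,
\[ \int\psi\dd\mu=\Big(\frac2\pi\Big)^{1/2}\lim_{\ell\to\infty}
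\E\,(\ell-u_\ell)^+\varrho(\ell)^c\,\psi(\log_2\varrho(\ell)). \]
The integrand is taken to be $0$ when $\varrho(\ell)=0$.
\end{proposition}

\subsection{The statistic $\tau$ and the measure $\mu'$}

Write $\Sigma(x_1,\dots,x_\ell)$ for the set of subset sums of
$x_1,\dots,x_\ell$. Let $x_1\le x_2\le\cdots$ list a random multiset of positive
integers in which the multiplicities are independent, that of $x$ being Poisson
with mean $1/(x\log2)$. Define
\begin{equation}\label{eq:tau}
\tau(\ell)=2^{-\ell}|\Sigma(x_1,\dots,x_\ell)|.
\end{equation}
This is a non-increasing function of $\ell$, and $2^{-\ell}\le\tau(\ell)\le1$.

\begin{proposition}\label{prop:mu2}
There is a finite, nonzero, positive Borel measure $\mu'$ on $\R/\Z$ such that,
for every continuous $\psi$,
\[ \int\psi\dd\mu'=\Big(\frac2\pi\Big)^{1/2}\lim_{\ell\to\infty}
\E\,(\log_2x_\ell-\ell)^+\tau(\ell)^c\,\psi(\log_2\tau(\ell)). \]
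\end{proposition}

These are the measures of \cite{GS}. Both propositions, including the existence
of the limits, are proved together with the theorem.

\subsection{Notation}

We write $x^+=\max(x,0)$, $H_k=\sum_{j\le k}1/j$ and
$\pi_t(j)=e^{-t}t^j/j!$. The indicator of an event $E$ is $1(E)$. The letter
$\eps$ denotes a vector of zeros and ones, and $\eps\cdot y=\sum_i\eps_iy_i$.
The integer $k$ is always large. Constants implied by $O$, $\ll$ and $\asymp$
are absolute unless we say otherwise. The main symbols are defined in the
following places.

\begin{center}
\begin{tabular}{lll}
$\P_N$, $n$, $Z$, $D$ & model with $N$ cycles, and its parameters & Section \ref{sec:measure}\\
$u_i$, $s_i$, $y_i$, $a_i$, $x_i$ & positions and lengths of cycles & Section \ref{sec:sampling}\\
$\beta$, $\beta'$, $d$, $T_\ell$, $G_\ell$, $h$ & the walks, their depth and regularity & Section \ref{sec:sampling}\\
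$\Q$, $t_i$, $r_j$, $\varrho_*$, $\tau_*$ & restricted measure, blocks, reference values & Section \ref{sec:rhotau}
\end{tabular}
\end{center}

\section{Heuristics and outline}

The following picture is that of \cite[Section 2]{GS}. Suppose that a
permutation has $N$ cycles of length at most $k$, and put $Z=2^N/k$. If the
subset sums of the lengths fell independently and uniformly in $[0,k]$, the
number equal to $k$ would be roughly Poisson with mean $Z$. Two corrections are
needed. The shortest cycles cause coincidences, which reduce the number of
distinct sums by a factor $\tau$. The longest cycles make the sums non-uniform,
with relative density $\varrho$ near $k$. So $k$ should be a subset sum with
probability $1-e^{-Z\varrho\tau}$. The values of $N$ that matter are those with
$Z\asymp1$, and periodicity appears because $N$ is an integer.

On a logarithmic scale, the lengths are $N$ uniform points in an interval of
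length about $N$. Counting points against distance, from either end, gives a
random walk. If it descends to $-m$, the subset sums are confined to a set of
density about $2^{-m}$, so only almost positive walks contribute. Given the
heights $\beta$ and $\beta'$ after $\ell$ steps from the two ends, the walk stays
positive in between with probability about $2\beta\beta'/N$. This explains the
weights in Propositions \ref{prop:mu} and \ref{prop:mu2}.

To prove the Poisson law we set aside $J$ cycles of comparable length, between
about $k^{4/5}$ and $k^{5/6}$. The sums of the other cycles form a set $S$ of
density about $2^{-J}$. This is so sparse that $S$ may be counted with
multiplicity, and the count shows that $S$ has density $2^{-J}Z\varrho\tau$ in
every relevant window near $k$. We then freeze $S$ and use only the randomness
of the $J$ reserved cycles.

Section \ref{sec:measure} reduces the theorem to two propositions about a fixed
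value of $N$, and Section \ref{sec:sampling} introduces the walks. Part
\ref{part:back} contains what we need about walks and about $g$. The Poisson law
is proved in Part \ref{part:poisson}. Part \ref{part:together} discards the
walks which descend far, separates the two ends, and concludes.

\section{Changing measure}\label{sec:measure}

The numbers of cycles of lengths $1,\dots,k$ in a random permutation converge in
law to independent Poisson variables with means $1,\frac12,\dots,\frac1k$ (see
\cite{AT}). In the limit, therefore, the number $N$ of cycles of length at most
$k$ is Poisson with mean $H_k$. Given $N$, their lengths are independent, each
equal to $x\in\{1,\dots,k\}$ with probability $1/(xH_k)$. Write $\P_N$ for this
conditional law and $\Sigma$ for the set of subset sums of the $N$ lengths. Then
$p(k)=\sum_N\pi_{H_k}(N)\P_N(k\in\Sigma)$. Put
\[ n=H_k/\log2,\qquad Z=2^N/k,\qquad D=N+1-n. \]
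Note that $n$ need not be an integer, and that $Z\asymp2^D$. We have
$\pi_{H_k}(N)=e^{n-H_k}(\log2)^N\pi_n(N)$, where $(\log2)^N=k^{-c}Z^{-c}$. Since
$\delta=1+c-1/\log2$, it follows that
\begin{equation}\label{eq:pk}
p(k)=(1+o(1))e^{\gamma(\frac1{\log2}-1)}k^{-\delta}
\sum_{N\ge0}\pi_n(N)Z^{-c}\,\P_N(k\in\Sigma).
\end{equation}

By a \emph{critical sequence} we mean a sequence of pairs $(k,N)$, with
$k\to\infty$, along which $D$ converges. Equivalently, $Z$ tends to a limit
$Z_\infty\in(0,\infty)$. The pairs $(2^N,N)$ are an example. The theorem will
follow from \eqref{eq:pk} and the next two results.

\begin{proposition}\label{prop:upper}
Uniformly in $N$, we have $Z^{-c}\,\P_N(k\in\Sigma)\ll2^{-|D|/6}/n$.
\end{proposition}

\begin{proposition}\label{prop:limit}
There are nonzero positive Borel measures $\lambda,\lambda'$ on $(0,\infty)$,
with $x^c$ integrable for both, having the following properties.
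\begin{enumerate}
\item If $F$ is continuous on $[0,\infty)$ and $|F(x)|\le x^c$, then as
$\ell\to\infty$
\[ \E\,(\ell-u_\ell)^+F(\varrho(\ell))\to\int F\dd\lambda,\qquad
\E\,(\log_2x_\ell-\ell)^+F(\tau(\ell))\to\int F\dd\lambda'. \]
\item Along any critical sequence,
\[ N\,\P_N(k\in\Sigma)\to2\iint\big(1-e^{-Z_\infty xy}\big)
\dd\lambda(x)\dd\lambda'(y). \]
\end{enumerate}
\end{proposition}

\section{Sampling with two walks}\label{sec:sampling}

For $s>0$ let $\phi(s)$ be the least integer $x$ with $H_x\ge s\log2$. The
preimage of $x$ is an interval of length $1/(x\log2)$. We use two probability
spaces, with the same notation on both.

Under $\P$, the sequences $(u_i)$ and $(s_i)$ are independent Poisson processes
of rate $1$. The integers $x_i=\phi(s_i)$ then have the law described before
\eqref{eq:tau}.

Under $\P_N$, we let $s_1<\dots<s_N$ be $N$ independent uniform points of $[0,n]$
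arranged in order, and we put $u_i=n-s_{N+1-i}$. The integers $x_i=\phi(s_i)$
are then the cycle lengths in increasing order. We write $a_i=x_{N+1-i}$ for the
same lengths in decreasing order, and we set $u_{N+1}=s_{N+1}=n$.

On both spaces put $u_0=s_0=0$ and $y_i=2^{-u_i}$, and define $\varrho(\ell)$ and
$\tau(\ell)$ by \eqref{eq:rho} and \eqref{eq:tau}. From
$H_x=\log x+\gamma+O(1/x)$ we obtain
\begin{equation}\label{eq:sizes}
x_i\asymp2^{s_i},\qquad a_i\asymp ky_i,\qquad a_i=ky_i+O(1).
\end{equation}
It will be useful that $\varrho(\ell)=\varrho(\ell;1)$, where $\varrho(\ell;x)$
is the density at $x$ of $\sum_{i\le\ell}\eps_iy_i+y_\ell U$. Here the $y_i$ are
held fixed, and $\eps\in\{0,1\}^\ell$ and $U\in[0,1]$ are uniform and independent.

The \emph{upper} and \emph{lower walks} are
\[ \beta_i=i-u_i,\qquad\beta'_i=s_i-i. \]
The \emph{depth} of $\beta$ up to time $\ell$ is
$d_\ell=-\min_{0\le i\le\ell}\beta_i\ge0$. Let $T_\ell$ be the least real $T\ge1$
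such that
\begin{equation}\label{eq:regular}
i^{1/7}-T\le\beta_i\le i/2+T\qquad(1\le i\le\ell),
\end{equation}
and put $G_\ell=\min(1,T_\ell^72^{-d_\ell})$. Define $d'_\ell$, $T'_\ell$ and
$G'_\ell$ from $\beta'$ in the same way.

Under $\P_N$ the two walks are one bridge seen from its two ends, because
$\beta_i=\beta'_{N+1-i}+D$. We write $h=\lceil N/2\rceil$, and call
\begin{equation}\label{eq:depth}
d=d_{N+1}=\max(d_h,\,d'_h-D)
\end{equation}
the depth of the bridge. Note that $d\ge\max(0,-D)$.

\part{Background material}\label{part:back}

\section{Properties of the walks}

We use the following uniform version of Smirnov's theorem on order statistics.

\begin{theorem}[{Ford \cite[Theorem 1]{Smirnov}}]\label{thm:ford}
Let $r\ge1$ and $\alpha,\alpha'\ge0$, and suppose that $v=r+\alpha-\alpha'>0$.
Let $\xi_1\le\dots\le\xi_r$ be the order statistics of $r$ independent uniform
points of $[0,v]$. Let $Q_r(\alpha,\alpha')$ be the probability that
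$\xi_j\ge j-\alpha'$ for all $j$. Then, uniformly,
\[ Q_r(\alpha,\alpha')=1-e^{-2\alpha\alpha'/r}+O\Big(\frac{\alpha+\alpha'}r\Big). \]
In particular $Q_r(\alpha,\alpha')\ll(\alpha+1)(\alpha'+1)/r$.
\end{theorem}

Ford states this for $\alpha,\alpha'>0$; the boundary cases follow by continuity.

\subsection{One end}
For real $m\ge0$ put $V_\ell^m=(\beta_\ell+m+1)1(d_\ell\le m)$, and define
$V_\ell^{\prime m}$ from $\beta'$ in the same way. When $d_\ell\le m$ we have
$V^m_\ell\ge1+\beta_\ell^+$.

\begin{lemma}\label{lem:walk}
Uniformly in $\ell\ge1$, $m\ge0$ and $T\ge1$,
\begin{gather}
\E V_\ell^m\le m+1,\label{eq:V1}\\
\E\,V_\ell^m1(T_\ell>T)\ll(m+1)^2T^{-1/2},\label{eq:V2}\\
\E\,V_\ell^mG_\ell^{1/4}1(d_\ell>m-1)\ll2^{-m/40}.\label{eq:V3}
\end{gather}
The same bounds hold for the lower walk.
\end{lemma}

\begin{proof}
Let $W$ be either walk; we drop the primes. The sequence $W_\ell+m+1$ is a
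martingale. At the first passage of $W$ below $-m$, this martingale has
conditional mean $0$ if $W=\beta$, since the undershoot is exponential with mean
$1$. If $W=\beta'$ it is non-negative at that time, since the steps exceed $-1$.
In both cases $V^m_\ell$ is a supermartingale, which gives \eqref{eq:V1}.

For \eqref{eq:V2} we may assume that $T\ge2m$, by \eqref{eq:V1}. By the
supermartingale property it is enough to bound $\sum_i\E V_i^m1(E_i)$, where
$E_i$ is the event that \eqref{eq:regular} fails at $i$.

If $-m\le W_i<i^{1/7}-T$, then $i^{1/7}>T/2\ge m$. So $W_i$ lies in an interval of
length at most $2i^{1/7}$, and $V_i^m\ll i^{1/7}$. The density of $W_i$ is
$O(i^{-1/2})$. Given $W_i$, the earlier $i-1$ points are uniform order
statistics. For $i\ge2$, the conditional probability that $d_{i-1}\le m$ is thus
$Q_{i-1}(m+1,W_i+m)$ if $W=\beta$ (reflect the interval), and
$Q_{i-1}(W_i+m+1,m)$ if $W=\beta'$. It is therefore $\ll(m+1)i^{1/7-1}$. The
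failures of the lower bound in \eqref{eq:regular} contribute
\[ \ll(m+1)\sum_{i>(T/2)^7}i^{3/7-3/2}\ll(m+1)T^{-1/2}. \]
Since $\E W_i^6\ll i^3$, the failures of the upper bound contribute
$\ll(m+1)\sum_ii^3(i+T)^{-5}\ll(m+1)/T$. This proves \eqref{eq:V2}.

Finally take $T=2^{m/8}$. If $T_\ell\le T$ and $d_\ell>m-1$, then
$G_\ell\ll2^{-m/8}$. Hence the left side of \eqref{eq:V3} is
$\ll(m+1)2^{-m/32}+(m+1)^22^{-m/16}$.
\end{proof}

Summing \eqref{eq:V3} over integers $m>M$ gives, for either walk and any $M\ge0$,
\begin{equation}\label{eq:V4}
\E\,(1+\beta_\ell^+)G_\ell^{1/4}1(d_\ell>M)\ll2^{-M/40}.
\end{equation}

\subsection{The bridge}

\begin{lemma}\label{lem:bridge}
Suppose that $|D|\le2\sqrt n$, that $M\ge0$ and $M+D\ge0$, and that
$\ell,\ell'\ge0$ satisfy $\ell+\ell'\le2N/3$. Put $r=N-\ell-\ell'$ and
$v=n-u_\ell-s_{\ell'}$. For a bounded function $F$ of
$u_1,\dots,u_\ell,s_1,\dots,s_{\ell'}$ we have
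\[ \E_NF\,1(d\le M)=\E\,F\,1(d_\ell\le M,\ d'_{\ell'}\le M+D)\,
\frac{\pi_v(r)}{\pi_n(N)}\,Q_r(M+1+\beta_\ell,\ M+D+\beta'_{\ell'}), \]
where the integrand is $0$ if $v\le0$. The ratio $\pi_v(r)/\pi_n(N)$ is $O(1)$.
For fixed $\ell,\ell'$ it tends to $1$ pointwise along any critical sequence.
\end{lemma}

\begin{proof}
The joint density of these $\ell+\ell'$ variables is $N!\,v^r/(r!\,n^N)$ under
$\P_N$, and $e^{v-n}$ under $\P$. The quotient is $\pi_v(r)/\pi_n(N)$. It is bounded
because $\pi_v(r)\ll r^{-1/2}$ and $\pi_n(N)\gg n^{-1/2}$, and its limit is clear
from the formula. Given these variables, the numbers
$\xi_j=s_{\ell'+j}-s_{\ell'}$, $1\le j\le r$, are uniform order statistics in
$[0,v]$. What remains of the condition $d\le M$ is that
$\beta'_{\ell'+j}\ge-M-D$ for these $j$, that is,
$\xi_j\ge j-(M+D+\beta'_{\ell'})$.
\end{proof}

Taking $(\ell,\ell')=(h,0)$ and $(0,h)$, and using Theorem \ref{thm:ford}, we
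obtain the following.

\begin{corollary}\label{cor:compare}
Let $D$ and $M$ be as above, and let $F$ and $F'$ be bounded non-negative
functions of $u_1,\dots,u_h$ and of $s_1,\dots,s_h$ respectively. Then
\[ N\,\E_NF1(d\le M)\ll(M+D+1)\,\E FV_h^M,\qquad
N\,\E_NF'1(d\le M)\ll(M+1)\,\E F'V_h^{\prime\,M+D}. \]
\end{corollary}

\section{The function $g$}

\begin{lemma}\label{lem:g}
The function $g$ is smooth and positive on $\R/\Z$, and
$\max g/\min g<1+2\cdot10^{-7}$.
\end{lemma}

\begin{proof}
The terms of the series are positive. It converges locally uniformly because
$0<c<1$. Unfolding the sum and integrating by parts gives
\[ \widehat g(m)=\frac1{\log2}\int_0^\infty x^{s-1}(1-e^{-x})\dd x
=-\frac{\Gamma(s)}{\log2},\qquad s=-c+\frac{2\pi im}{\log2}. \]
For $\operatorname{Re}z>0$, the error in Stirling's formula
$\log\Gamma(z)\approx(z-\frac12)\log z-z+\frac12\log2\pi$ is at most $1/(6|z|)$ in
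modulus \cite[\S5.11(ii)]{DLMF}. Take $z=1-c+it$ with $t>0$. Since $1-c<\frac12$
and $t\arg z\ge\pi t/2-(1-c)$, we get
\[ |\Gamma(-c+it)|\le|\Gamma(z)|/t\le\sqrt{2\pi}\,t^{-c-1/2}e^{-\pi t/2+1/(6t)}. \]
So $\widehat g$ decays exponentially, and $g$ is smooth.

At $t=2\pi m/\log2$ the right side is less than $1.732\cdot10^{-7}$ when $m=1$, and
it shrinks by a factor exceeding $10^6$ each time $m$ increases by $1$. Hence
$\log2\sum_{m\ne0}|\widehat g(m)|<3.48\cdot10^{-7}$. The minimum of $\Gamma$ on
$(0,\infty)$ is $0.8856\ldots$, so
$\widehat g(0)\log2=\Gamma(2-c)/(c(1-c))>3.54$. Therefore
\[ \frac{\max g}{\min g}\le\frac{3.54+3.48\cdot10^{-7}}{3.54-3.48\cdot10^{-7}}
<1+2\cdot10^{-7}.\qedhere \]
\end{proof}

\part{The Poisson paradigm}\label{part:poisson}

\section{The random variables $\varrho$ and $\tau$}\label{sec:rhotau}

\subsection{Good patterns}
In this part we work along a fixed critical sequence, on which implied constants
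may depend. Fix an integer $M>\sup|D|$, and define a measure $\Q$ by
\[ \Q(E)=N\,\P_N(E\cap\{d\le M\}). \]
For an integer $t$, \emph{block} $t$ consists of the points with $t-1<u_i\le t$.
Put $t_i=\lceil u_i\rceil$, and call $(t_1,\dots,t_N)$ the \emph{pattern}. Let
$r_j$ be the number of points in blocks $1,\dots,j$. Since $M$ is an integer, the
pattern determines whether $d\le M$. So $\Q$ and $\P_N$ give the same conditional
law given the pattern.

A pattern is \emph{$T$-good} if it is the pattern of some configuration with
$T_h,T'_h\le T$. By Corollary \ref{cor:compare}, \eqref{eq:V1} and \eqref{eq:V2},
the total mass of $\Q$ is $O_M(1)$, and
\begin{equation}\label{eq:notgood}
\Q(\text{the pattern is not $T$-good})\ll_MT^{-1/2}.
\end{equation}

Now fix $T$ and condition on a $T$-good pattern. We write $\P_*$, $\E_*$ and
$\|\cdot\|$ for the conditional probability, expectation and $L^2$ norm. For the
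rest of this part implied constants may depend on $T$, but not on the pattern.
Every configuration with this pattern has $T_h,T'_h\le T+1$. Hence
\begin{gather}
i/2-O(1)\le u_i,\,s_i\le2i+O(1)\qquad(i\le h),\label{eq:linear}\\
2^{t_i-i}\ll\min(i,N+1-i)^{-10}\qquad(i\le N).\label{eq:theta}
\end{gather}
In particular $t_i\le i+O(1)$. For $j\le n/5+1$ we have
$j-O(1)\le r_j\le2j+O(1)$, and so $r_j<h$.

The points in each block are independent and uniform, and different blocks are
independent. When a quantity is symmetric in the points of certain blocks, we
relabel the points within each of those blocks at random. The $u_i$ concerned are
then independent, with $u_i$ uniform in block $t_i$, and
\begin{equation}\label{eq:anti}
\max_x\P_*(a_i=x)\ll2^{t_i}/k.
\end{equation}
(This is trivial for the last block, which may be short.) For $i\le h$, the
variable $y_i$ has density $f_i(y)=1/(y\log2)$ on $[2^{-t_i},2^{1-t_i}]$. Both the
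supremum and the total variation of $f_i$ are $O(2^{t_i})$.

By \eqref{eq:linear} and \eqref{eq:sizes}, there is $i_0=O(1)$ such that
$\sum_{i_0<i\le h}y_i\le\frac14$ and $\sum_{i_0<i\le h}a_i\le k/4$. Let
$\eps\in\{0,1\}^r$ with $r\le h$. If $\eps\cdot y\ge\frac12$ or
$\eps\cdot a\ge k/2$, then $\eps_i=1$ for some $i\le i_0$. Integrating over that
one point shows that
\begin{equation}\label{eq:top}
\E_*|\psi(1-\eps\cdot y)|\ll\textstyle\int|\psi|,\qquad
\P_*(\eps\cdot a=x)\ll1/k,
\end{equation}
whenever $\psi$ is supported in $[-\frac12,\frac12]$ and $x\ge k/2$.

Finally put $L=\lfloor N/7\rfloor$, $\varrho_*=\varrho(L)$ and $\tau_*=\tau(L)$.
Since $t_L\le n/7+O(1)$ and $s_L\le2n/7+O(1)$, neither $\varrho_*$ nor $\tau_*$
involves the points of any block $t\in[n/6,n/5]$.

\subsection{Stability of $\varrho$}
Let $\nu_j$ be the law of $\sum_{i\le r_j}\eps_iy_i$, where $\eps$ is uniform and
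the $y_i$ are held fixed. A \emph{$j$-kernel} is a probability density which is
bounded by $j^22^j$ and supported in $[-j^22^{-j},j^22^{-j}]$. It may depend on
the points in blocks later than $j$.

\begin{lemma}\label{lem:flat}
For $j\le n/5$ larger than a suitable constant, and any $j$-kernel $K$, we have
\[ \|(\nu_j*K)(1)-\varrho_*\|\ll j^{-3}. \]
Moreover $\|\varrho_*\|\ll1$, and $\|\varrho(\ell)-\varrho_*\|\ll\ell^{-3}$ for
$\ell\le L$ larger than a suitable constant.
\end{lemma}

\begin{proof}
We first show that if $\psi$ is the difference of two $j$-kernels, then
\begin{equation}\label{eq:onestep}
\|(\nu_j*\psi)(1)\|^2\ll j^{-8}.
\end{equation}
Condition on the later blocks, so that $\psi$ is fixed, and write $r=r_j$. The
left side is the average of
$\E_*\psi(1-\eps\cdot y)\psi(1-\eps'\cdot y)$ over $\eps,\eps'\in\{0,1\}^r$. We
shall integrate first over some $y_i$ with $(\eps_i,\eps'_i)=(1,0)$. These do not
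appear in the second factor, whose absolute value has mean $O(1)$ by
\eqref{eq:top}. So we need only a uniform bound for the integrated first factor.

The pairs with $\eps=\eps'$ contribute $\ll2^{-r}j^22^j$. This is $\ll j^{-8}$ by
\eqref{eq:theta} with $i=r+1$, because $t_{r+1}>j$.

A proportion $2^{-i}$ of all pairs first disagree at $i$. By symmetry we may
suppose that $(\eps_i,\eps'_i)=(1,0)$. As $\sup|f_i*\psi|\ll2^{t_i}$, these pairs
contribute $\ll2^{t_i-i}$. The sum over $i>j/4$ is $\ll j^{-9}$ by
\eqref{eq:theta}.

Suppose that $i\le j/4$. All but a proportion $O((3/4)^{j/4})$ of the pairs in
question also have $(\eps_{i'},\eps'_{i'})=(1,0)$ for some $i'\in(j/4,j/2]$. The
exceptions contribute $\ll(3/4)^{j/4}2^{t_i-i}$. For the others we use
$\int\psi=0$. A translation by $z$ changes $f_{i'}$ by $O(2^{t_{i'}}|z|)$ in $L^1$,
and so
\[ \sup|f_i*f_{i'}*\psi|\le\sup f_i\cdot\int|f_{i'}*\psi|
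\ll2^{t_i}\cdot2^{t_{i'}}j^22^{-j}\ll2^{t_i}j^22^{-j/2}. \]
Since $\sum_i2^{t_i-i}\ll1$, this proves \eqref{eq:onestep}.

Let $K_j$ be the uniform density on $[0,2^{-j}]$. Block $j+1$ has $O(j)$ points, so
$\nu_{j+1}*K_{j+1}=\nu_j*K$ for some $j$-kernel $K$. By \eqref{eq:onestep} and
telescoping, if $j\le j'\le n/5$ then
\[ \|(\nu_j*K)(1)-(\nu_{j'}*K')(1)\|\ll j^{-3} \]
for every $j$-kernel $K$ and $j'$-kernel $K'$. Now $\varrho(\ell)=(\nu_j*K)(1)$,
where $j=t_\ell-1\asymp\ell$ and $K$ is the density of
$\sum_{r_j<i\le\ell}\eps_iy_i+y_\ell U$. This is a $j$-kernel. Taking $\ell=L$ gives
the first assertion, and the last then follows. The bound on $\|\varrho_*\|$
follows from the first assertion with $j$ constant and $K=K_j$.
\end{proof}

\subsection{Coincidences, and stability of $\tau$}

\begin{lemma}\label{lem:coll}
Suppose that the indices $p<i\le q$ make up a union of blocks, and let $B$ be a
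fixed finite set of integers. Let $R(x)$ be the number of pairs $(b,\eps)$ with
$b\in B$ and $b+\sum_{p<i\le q}\eps_ia_i=x$. Then, for any $I\subset\Z$,
\[ \E_*\sum_{x\in I}(R(x)-1)^+\ll\frac{2^q|B|}k\sum_{p<i\le q}2^{t_i-i}
\cdot\E_*\sum_{x\in I}R(x). \]
\end{lemma}

\begin{proof}
We have $(R-1)^+\le\binom R2$. Two distinct representations $(b,\eps)$ and
$(b',\eps')$ of the same $x$ have $\eps\ne\eps'$. Name them so that
$(\eps_i,\eps'_i)=(1,0)$ at the first disagreement $i$. Given $(b',\eps')$ and $i$,
there are $2^{q-i}|B|$ choices for $(b,\eps)$. The event $b'+\eps'\cdot a\in I$ does
not involve $a_i$. Given all the other points, the two sums are equal for at most
one value of $a_i$. Now apply \eqref{eq:anti} and sum.
\end{proof}

\begin{lemma}\label{lem:tau}
Let $n/6\le t\le n/5$, and put $\tau^{(t)}=\tau(N-r_t)$. For $1\le\ell\le L$ we have
$\tau^{(t)}\le\tau_*\le\tau(\ell)$ and
$\E_*\big(1-\tau^{(t)}/\tau(\ell)\big)\ll\ell^{-9}$.
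\end{lemma}

\begin{proof}
The inequalities hold because $\tau$ is non-increasing. Let $\ell_1<\ell$ be the
number of points in the blocks later than the one containing $s_\ell$. By
\eqref{eq:linear}, $\ell_1\ge\ell/4-O(1)$. Condition on those points, and apply
Lemma \ref{lem:coll} with $B=\Sigma(x_1,\dots,x_{\ell_1})$, $p=r_t$, $q=N-\ell_1$ and
$I=\Z$. Here $\sum_xR(x)=2^{q-p}|B|$ is constant, and
$\sum_x(R(x)-1)^+/\sum_xR(x)=1-\tau^{(t)}/\tau(\ell_1)$. Since $2^q|B|/k\le Z\ll1$,
we obtain from \eqref{eq:theta} that
\[ \E_*\big(1-\tau^{(t)}/\tau(\ell_1)\big)\ll\sum_{r_t<i\le N-\ell_1}2^{t_i-i}
\ll n^{-9}+(\ell_1+1)^{-9}\ll\ell^{-9}. \]
As $\tau(\ell)\le\tau(\ell_1)$, the lemma follows.
\end{proof}

The next lemma will show that $\mu$ and $\mu'$ are not zero.

\begin{lemma}\label{lem:pos}
If $t_1=1$, then $\P_*(\varrho_*\tau_*\ge\eta)\ge\eta$ for some $\eta\gg1$.
\end{lemma}

\begin{proof}
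As above, $\varrho_*=(\nu_j*K)(1)$ with $j\asymp n$ and $K$ supported in
$[0,\frac14]$. Suppose that $\eps_1=1$ and $\eps_2=\dots=\eps_{i_0}=0$. Since
$f_1\ge1$ on $[\frac12,1]$, integration over $y_1$ gives
$\E_*K(1-\eps\cdot y)\ge1$. Thus $\E_*\varrho_*\ge2^{-i_0}$. As $\|\varrho_*\|\ll1$,
the Paley--Zygmund inequality gives $\P_*(\varrho_*\ge2^{-i_0-1})\gg1$. By Lemma
\ref{lem:tau}, $\tau_*\ge\tau(\ell)/2\ge2^{-\ell-1}$ with probability
$1-O(\ell^{-9})$. Take $\ell$ to be a large constant.
\end{proof}

\section{Poisson approximation}

The first lemma concerns a deterministic set $S$.

\begin{lemma}\label{lem:poisson}
Let $w$ be a positive multiple of $J$. Let $z_1,\dots,z_J$ be independent random
integers in $[0,w)$, with a common mass function of total variation $O(1/w)$ on
$\Z$. Divide the integers in $(k-Jw,k]$ into $J^2$ intervals $I$ with $|I|=w/J$.
For $S\subset\Z$ and $\Lambda\ge0$ put
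\[ \Delta=\max_I\Big|\,2^J\frac{|S\cap I|}{|I|}-\Lambda\Big|. \]
If $J\to\infty$ and $\Delta\to0$ while $\Lambda$ stays bounded then, uniformly in
the other data,
\[ \P\big(k-\eps\cdot z\in S\text{ for some }\eps\in\{0,1\}^J\setminus\{0\}\big)
=1-e^{-\Lambda}+o(1). \]
\end{lemma}

\begin{proof}
We may assume that $S\subset(k-Jw,k]$ and, passing to a subsequence, that $\Lambda$
converges. Let $X$ be the number of $\eps\ne0$ with $k-\eps\cdot z\in S$. By the
method of moments, it suffices to show that for each fixed $r\ge1$ the $r$th
factorial moment of $X$ is $\Lambda^r+o(1)$.

Uniformly for integers $0\le y\le(J-1)w$, we have
\begin{equation}\label{eq:single}
\P(k-y-z_i\in S)=2^{-J}(\Lambda+o(1)).
\end{equation}
Indeed, replace the mass function of $k-y-z_i$ by its average on each $I$. The
probability becomes $2^{-J}(\Lambda+O(\Delta))$. The error is at most
$\max_I|S\cap I|$ times the total variation, which is $O(2^{-J}/J)$.

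The factorial moment is a sum over $r\times J$ matrices with distinct nonzero rows
in $\{0,1\}^J$. The summand is the probability that $k-\eps\cdot z\in S$ for every
row $\eps$. Call a matrix with $\rho$ rows \emph{full} if every vector in
$\{0,1\}^\rho$ occurs as a column. For fixed $\rho$, at most
$2^\rho(1-2^{-\rho})^J2^{\rho J}=o(2^{\rho J})$ matrices are not full.

A full matrix has $r$ columns forming the identity. Once the $z_i$ belonging to
the other columns are fixed, the $r$ events are independent, and
\eqref{eq:single} applies to each. So the full matrices contribute
$\Lambda^r+o(1)$.

Now consider a matrix of rank $\rho$ which is not full, and choose $\rho$
independent rows. These rows do not form a full matrix. This is clear if
$\rho=r$. If $\rho<r$ and they did, write another row as a linear combination of
them. The columns $e_i$ show that every coefficient is $0$ or $1$, and the columns
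$e_i+e_j$ show that at most one is nonzero. That row would then be zero or a
repetition. Hence there are $o(2^{\rho J})$ choices for the $\rho$ rows. Each other
row is determined by $\rho$ of its entries, so there are $o(2^{\rho J})$ matrices in
all.

For such a matrix, choose an invertible $\rho\times\rho$ minor, and fix the $z_i$
outside its columns. The $\rho$ values $k-\eps\cdot z$ given by its rows determine
the remaining $z_i$. Each value ranges over an interval of length at most
$\rho w$, which contains $O_r(2^{-J}w)$ elements of $S$. Each choice of the
remaining $z_i$ has probability $O_r(w^{-\rho})$. The summand is therefore
$O_r(2^{-\rho J})$, and these matrices contribute $o(1)$.
\end{proof}

\begin{proposition}\label{prop:poisson}
Along the critical sequence,
\[ \Q(k\in\Sigma)=\int\big(1-e^{-Z\varrho_*\tau_*}\big)\dd\Q+o(1). \]
\end{proposition}

\begin{proof}
Fix $T$ and $J$. The law $\P_N$ is that of a Poisson process conditioned on an
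event of probability $\gg n^{-1/2}$. So the probability that no block
$t\in[n/6,n/5]$ has exactly $J$ points is
$\ll n^{1/2}(1-1/(eJ!))^{n/31}=o(1/N)$. In view of \eqref{eq:notgood}, we may
condition on a $T$-good pattern having such a block $t$. Put
$\Lambda=Z\varrho_*\tau_*$. It suffices to show that
\begin{equation}\label{eq:goal}
\P_*(k\in\Sigma)-\E_*(1-e^{-\Lambda})\to0,
\end{equation}
uniformly in the pattern, when first $k\to\infty$ and then $J\to\infty$. Implied
constants below do not depend on $J$.

Let $z_1,\dots,z_J$ be the cycle lengths in block $t$, in random order. Let $w$ be
the least multiple of $J$ exceeding $3k2^{-t}$, so that
$k^{4/5}\ll w\ll k^{5/6}$. The mass function of $z_i$ equals $1/(x\log2)$ on an
interval of integers $x=k2^{-t}\theta+O(1)$ with $1\le\theta\le2$, except that it
may be smaller at the two ends. So the $z_i$ satisfy the hypotheses of Lemma
\ref{lem:poisson}.

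Put $q=r_{t-1}$, and let $B$ be the set of subset sums of the lengths in the blocks
later than $t$. Then $B\subset[0,Nw]$ and
\begin{equation}\label{eq:Bsize}
2^q|B|/k=2^{-J}Z\tau^{(t)}.
\end{equation}
Define $R$ as in Lemma \ref{lem:coll} with $p=0$, and let $S$ be its support. Then
$k\in\Sigma$ if and only if $k-\eps\cdot z\in S$ for some $\eps\in\{0,1\}^J$.
Neither $S$ nor $\Lambda$ depends on the $z_i$.

By \eqref{eq:top} and \eqref{eq:Bsize}, we have $\E_*(R(x)\mid B)\ll2^{-J}$ for
$x\in(k-Jw,k]$. In particular $\P_*(k\in S)\ll2^{-J}$, so we may ignore $\eps=0$.
Let $I$ be one of the $J^2$ intervals in Lemma \ref{lem:poisson}. Lemma
\ref{lem:coll} and \eqref{eq:theta} give
\begin{equation}\label{eq:mult}
\E_*\Big(\sum_{x\in I}R(x)-|S\cap I|\Big)\ll4^{-J}|I|.
\end{equation}

Next we evaluate $\sum_{x\in I}R(x)$. For $\eps\in\{0,1\}^q$ we have
$\eps\cdot a=k\,\eps\cdot y+O(N)$, by \eqref{eq:sizes}. So there are real intervals
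$I^-\subset I^+$, obtained by moving the ends of $I$ by $O(N)$, such that the sum
lies between the two numbers
\[ \#\{(b,\eps):b+k\,\eps\cdot y\in I^\pm\}
=\frac{2^q|B|}k\,|I^\pm|\,(\nu_{t-1}*K^\pm)(1). \]
Here $K^\pm$ is the density of $1+(b-U)/k$, where $b\in B$ and $U\in I^\pm$ are
uniform and independent. It is $O(J2^t)$, and it vanishes outside an interval
$|x|\ll(N+J)2^{-t}$. Since $t\asymp N$, it is a $(t-1)$-kernel for large $k$. By
\eqref{eq:Bsize} and Lemmas \ref{lem:flat} and \ref{lem:tau},
\[ \E_*\Big|\frac{2^J}{|I|}\sum_{x\in I}R(x)-\Lambda\Big|=o(1)\qquad(k\to\infty). \]
Combining this with \eqref{eq:mult} and summing over $I$ gives
$\E_*\Delta\ll J^22^{-J}+o(1)$. Also $\E_*\Lambda\ll1$. By Markov's inequality,
$\Delta$ is small and $\Lambda$ is bounded outside an event of arbitrarily small
probability. Off that event we fix all points outside block $t$ and apply Lemma
\ref{lem:poisson}. This proves \eqref{eq:goal}.
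\end{proof}

\part{Putting everything together}\label{part:together}

\section{Discarding deep walks}

We begin with the deterministic fact that a deep walk has few subset sums. Under
$\P_N$, write $\sigma=|\Sigma\cap[0,k)|/k$.

\begin{lemma}\label{lem:det}
We have $\tau(\ell)\ll G'_\ell$. The support of $\varrho(\ell;\cdot)$ meets $[0,1]$
in a set of measure $O(G_\ell)$. Under $\P_N$ we have $\sigma\ll\min(G_h,ZG'_h)$.
\end{lemma}

\begin{proof}
The three quantities are at most $1$. We may therefore suppose that the relevant
walk has depth $m>0$ up to time $\ell$, attained at time $q\ge1$. For $\sigma$ we
take $\ell=h$. Let $T$ be $T_\ell$ or $T'_\ell$, as appropriate. Then
$q^{1/7}+m\le T$ by \eqref{eq:regular}.

For the lower walk, $\tau(\ell)\le\tau(q)\le2^{-q}(1+qx_q)\ll q2^{-m}\le T^72^{-m}$.
It follows that $\sigma\le Z\tau(N)\le Z\tau(h)\ll ZG'_h$.

For the upper walk, $y_q=2^{-q-m}\ge2^{-q-T}$. We have $y_i\le2^{T-i/2}$ for
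$i\le\ell$, and hence $y_i\le2^{T-i/4}$ for $i\le2\ell$. Splitting the sum at
$i=4q+8T$ gives $\sum_{q\le i\le2\ell}y_i\ll T^7y_q$; under $\P_N$ we omit any
$i>N$. So the support of $\varrho(\ell;\cdot)$ is covered by $2^{q-1}$ intervals of
length $O(T^7y_q)$. Likewise, as $N\le2h$, the set $\Sigma$ is covered by $2^{q-1}$
intervals containing $O(kT^7y_q)$ integers each. Finally $2^qy_q=2^{-m}$.
\end{proof}

\begin{lemma}\label{lem:ltg}
For $N\ge1$ and any $M$, we have
$\P_N(k\in\Sigma,\ d>M)\le\frac N{H_k}\,\E_{N-1}\,\sigma1(d>M)$.
\end{lemma}

\begin{proof}
Let $\Sigma_i$ be the set of subset sums with $a_i$ omitted. The terms in a
representation of $k$ add up to $k$, so
$1(k\in\Sigma)\le\sum_i\frac{a_i}k1(k-a_i\in\Sigma_i)$. Deleting a point cannot
decrease the depth $d=\max_{0\le i\le N+1}(u_i-i)$. Now list the points in random
order, so that they are independent. The deleted length equals $x$ with
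probability $1/(xH_k)$, and this cancels the weight $x/k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
We may assume that $N\ge1$. Lemma \ref{lem:ltg} with $M=-1$ gives
$\P_N(k\in\Sigma)\le\min(1,NZ/H_k)$. Hence
$Z^{-c}\P_N(k\in\Sigma)\ll2^{-|D|/5}$, which suffices if $|D|>\sqrt n$.

Suppose that $|D|\le2\sqrt n$. By Lemma \ref{lem:det},
$\sigma\ll G_h^{1-\theta}(ZG'_h)^\theta$ for $0\le\theta\le1$. Take $\theta=\frac14$
if $Z\ge1$, and $\theta=\frac34$ otherwise. This gives
\[ Z^{-c}\sigma\ll2^{-|D|/5}(G_hG'_h)^{1/4}. \]
Let $m$ be an integer, and suppose that $m-1<d\le m$. Then $m\ge0$ and $m+D\ge0$,
and by \eqref{eq:depth} either $d_h>m-1$ or $d'_h>m+D-1$. Corollary
\ref{cor:compare} and \eqref{eq:V3} now show that, for any integer $M$,
\begin{equation}\label{eq:sumdepth}
NZ^{-c}\,\E_N\,\sigma1(d>M)\ll2^{-|D|/5}\sum_{\substack{m>M\\ m\ge\max(0,-D)}}
\Big((m+D+1)2^{-m/40}+(m+1)2^{-(m+D)/40}\Big).
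\end{equation}
For $M=-1$ the sum is $O(1+|D|)$. The case $|D|\le\sqrt n$ of the proposition
follows from Lemma \ref{lem:ltg} and \eqref{eq:sumdepth} with $N-1$ in place of $N$.
\end{proof}

The same two estimates show that, along a critical sequence and with a constant
depending on that sequence,
\begin{equation}\label{eq:deep}
N\,\P_N(k\in\Sigma,\ d>M)\ll2^{-M/50}.
\end{equation}
We need corresponding bounds under $\P$.

\begin{lemma}\label{lem:tails}
Uniformly in $\ell\ge1$ and $M\ge0$,
\begin{gather}
\E\,(1+\beta_\ell^+)\varrho(\ell)^c1(d_\ell>M)
+\E\,(1+\beta_\ell^{\prime+})\tau(\ell)^c1(d'_\ell>M)\ll2^{-M/40},\label{eq:tail}\\
\E\,\beta_\ell^+\varrho(\ell)1(d_\ell\le M)\ll M+1.\label{eq:mean}
\end{gather}
\end{lemma}

\begin{proof}
The bound for $\tau$ follows from Lemma \ref{lem:det} and \eqref{eq:V4}. For
$\varrho$ we use scale invariance. Let $0\le t\le1$. The event $u_1>t$ has
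probability at least $1/e$, and conditionally on it $(u_i-t)$ is again a Poisson
process. This shift replaces $\varrho(\ell)$ by $2^{-t}\varrho(\ell;2^{-t})$,
increases $\beta_\ell$ by $t$, and decreases $d_\ell$ by an amount in $[0,t]$.
Averaging over $t$, we see that the first term of \eqref{eq:tail} is
\[ \ll\E\,(1+\beta_\ell^+)1(d_\ell>M)\int_{1/2}^1\varrho(\ell;x)^c\dd x. \]
Since $\varrho(\ell;\cdot)$ is a probability density, H\"older's inequality and
Lemma \ref{lem:det} bound the integral by $O(G_\ell^{1-c})$. As $1-c>\frac14$, we
may apply \eqref{eq:V4}. In the same way, the left side of \eqref{eq:mean} is
$\ll\E(1+\beta_\ell^+)1(d_\ell\le M+1)$, which is at most $M+2$ by \eqref{eq:V1}.
\end{proof}

\section{Decoupling the walks}

In this section we prove Proposition \ref{prop:limit}. Fix a critical sequence,
and let $M$ be an integer which is sufficiently large in terms of it. Put
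$M'=M+\lim D$, and let $\Q$ be as in Section \ref{sec:rhotau}. Define measures on
$[0,\infty)$ by
\[ \int F\dd\lambda_\ell^M=\E\,\beta_\ell^+1(d_\ell\le M)F(\varrho(\ell)),\qquad
\int F\dd\lambda_\ell^{\prime M}=\E\,\beta_\ell^{\prime+}1(d'_\ell\le M')F(\tau(\ell)). \]
Their masses are $O_M(1)$, by \eqref{eq:V1}.

\medskip
\emph{Step 1: the two ends are independent.} Fix $\ell,\ell'$ and apply Lemma
\ref{lem:bridge}. Write $\alpha=M+1+\beta_\ell$ and $\alpha'=M+D+\beta'_{\ell'}$. By
Theorem \ref{thm:ford}, $NQ_r(\alpha,\alpha')\ll(\alpha+1)(\alpha'+1)$, which gives an
integrable majorant. For fixed values of the variables,
\begin{equation}\label{eq:NQ}
NQ_r(\alpha,\alpha')=2\alpha\alpha'+O(\alpha+\alpha')+o(1).
\end{equation}
On the event in Lemma \ref{lem:bridge}, this is
$2\beta_\ell^+\beta_{\ell'}^{\prime+}+O_M(1+\beta_\ell^++\beta_{\ell'}^{\prime+})$.
The indicator of $d'_{\ell'}\le M+D$ converges almost surely to that of
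$d'_{\ell'}\le M'$. Hence, by Fatou's lemma and \eqref{eq:V1}, for $|F|\le1$ we have
\begin{equation}\label{eq:ends}
\limsup_{k\to\infty}\Big|\int F(\varrho(\ell),\tau(\ell'))\dd\Q
-2\iint F\dd\lambda_\ell^M\dd\lambda_{\ell'}^{\prime M}\Big|
\ll_M\P(d_\ell\le M)+\P(d'_{\ell'}\le M').
\end{equation}
The right side tends to $0$ as $\ell,\ell'\to\infty$, because a nondegenerate random
walk of mean zero is almost surely unbounded below.

Now take $(\ell,\ell')=(1,0)$ and restrict to $u_1\le1$. As $M$ is large, the right
side of \eqref{eq:NQ} eventually exceeds $1$. Therefore
\begin{equation}\label{eq:mass}
\liminf_{k\to\infty}\Q(t_1=1)\ge1-1/e>\tfrac12.
\end{equation}

\medskip
\emph{Step 2: convergence for fixed $M$.} By \eqref{eq:notgood} and Lemmas
\ref{lem:flat} and \ref{lem:tau}, the laws of $(\varrho_*,\tau_*)$ under $\Q$ are
tight, and
\begin{equation}\label{eq:stable}
\lim_{\ell,\ell'\to\infty}\limsup_{k\to\infty}
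\int\min\big(1,|\varrho(\ell)-\varrho_*|+|\tau(\ell')-\tau_*|\big)\dd\Q=0.
\end{equation}
Pass to a subsequence along which these laws converge weakly to a finite measure
$\Theta$. By \eqref{eq:mass}, $\Theta\ne0$. Testing \eqref{eq:ends} and
\eqref{eq:stable} against bounded Lipschitz functions shows that
\[ 2\,\lambda_\ell^M\otimes\lambda_{\ell'}^{\prime M}\to\Theta\quad\text{weakly as }
\min(\ell,\ell')\to\infty. \]
The masses of both factors are bounded, and their product has a positive limit.
So we can let $\ell'\to\infty$ through values for which the mass of
$\lambda_{\ell'}^{\prime M}$ has a positive limit. Taking first marginals, we
conclude that $\lambda_\ell^M$ converges weakly to some $\lambda^M$ as
$\ell\to\infty$. By symmetry, $\lambda_{\ell'}^{\prime M}$ converges to some
$\lambda^{\prime M}$. Thus $\Theta=2\lambda^M\otimes\lambda^{\prime M}$, which does
not depend on the subsequence. Proposition \ref{prop:poisson} now gives
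\begin{equation}\label{eq:fixedM}
N\,\P_N(k\in\Sigma,\ d\le M)\to2\iint\big(1-e^{-Z_\infty xy}\big)
\dd\lambda^M(x)\dd\lambda^{\prime M}(y).
\end{equation}

This limit is positive. Indeed, choose $T$ so that the left side of
\eqref{eq:notgood} is at most $\frac14$. By \eqref{eq:mass} and Lemma
\ref{lem:pos}, there is $\eta>0$ such that
$\Q(\varrho_*\tau_*\ge\eta)\ge\eta/4$ for all large $k$. Positivity then follows from
Proposition \ref{prop:poisson}.

\medskip
\emph{Step 3: removing the barrier.} The measures $\lambda^M$ and
$\lambda^{\prime M}$ increase with $M$. Let $\lambda$ and $\lambda'$ be the
restrictions of their limits to $(0,\infty)$. They are nonzero, by the last
paragraph. By \eqref{eq:deep}, \eqref{eq:fixedM} and monotone convergence, part (2)
of the proposition holds for our sequence.

Let $F$ be continuous with $|F(x)|\le x^c$. The measures $\lambda_\ell^M$ have
bounded first moments, by \eqref{eq:mean}, and $c<1$. Hence
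$\int F\dd\lambda_\ell^M\to\int F\dd\lambda^M$. With \eqref{eq:tail} this gives
\[ \limsup_{\ell\to\infty}\Big|\E\,\beta_\ell^+F(\varrho(\ell))-\int F\dd\lambda^M\Big|
\ll2^{-M/40}. \]
Taking $F(x)=x^c$, we see that $\int x^c\dd\lambda^M$ is bounded as $M\to\infty$, so
that $\int x^c\dd\lambda<\infty$. Letting $M\to\infty$ proves the first limit in
part (1).

The same argument shows that $\int x^c\dd\lambda'<\infty$ and that
$\E\,\beta_\ell^{\prime+}F(\tau(\ell))\to\int F\dd\lambda'$; here $\tau\le1$ takes the
place of \eqref{eq:mean}. By \eqref{eq:sizes},
$(\log_2x_\ell-\ell)^+=\beta_\ell^{\prime+}+O(1)$. The resulting error is
\[ \ll\E\,\tau(\ell)^c\ll\P(d'_\ell\le M)+2^{-M/40}, \]
by \eqref{eq:tail}. Since $M$ is arbitrary, this error tends to $0$ as
$\ell\to\infty$, which proves the second limit.

Finally, part (1) determines $\lambda$ and $\lambda'$, so they do not depend on the
critical sequence. This proves Proposition \ref{prop:limit}. \qed

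\section{Proof of the main theorem}

Let $\mu$ and $\mu'$ be the images of $(2/\pi)^{1/2}x^c\dd\lambda(x)$ and
$(2/\pi)^{1/2}x^c\dd\lambda'(x)$ under the map $x\mapsto\log_2x\bmod1$. They are
finite, positive and nonzero. Propositions \ref{prop:mu} and \ref{prop:mu2} follow
from Proposition \ref{prop:limit}(1) with $F(x)=x^c\psi(\log_2x)$. The function
$f=c_0\,g*\mu*\mu'$ is a positive multiple of an average of translates of $g$. So
the assertions about $f$ in Theorem \ref{thm:main} follow from Lemma \ref{lem:g}.

Since $f$ is continuous and positive, it is enough to prove the asymptotic along a
sequence of $k$ for which $\{\log_2k\}$ tends to some $\xi\in[0,1]$. In
\eqref{eq:pk} write $N=\lfloor\log_2k\rfloor+j$. For each fixed $j$ this gives a
critical sequence, with $Z_\infty=2^{j-\xi}$, $N\sim n$ and
$\pi_n(N)\sim(2\pi n)^{-1/2}$. We always have $\pi_n(N)\ll n^{-1/2}$, so Proposition
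\ref{prop:upper} permits the use of dominated convergence in the sum over $j$. By
Proposition \ref{prop:limit}(2),
\begin{align*}
n^{3/2}\sum_N\pi_n(N)Z^{-c}\,\P_N(k\in\Sigma)
&\to\Big(\frac2\pi\Big)^{1/2}\iint\sum_{j\in\Z}2^{-c(j-\xi)}
\big(1-e^{-2^{j-\xi}xy}\big)\dd\lambda(x)\dd\lambda'(y)\\
&=\Big(\frac2\pi\Big)^{1/2}\iint(xy)^c\,g(\xi-\log_2x-\log_2y)
\dd\lambda(x)\dd\lambda'(y)\\
&=\Big(\frac\pi2\Big)^{1/2}(g*\mu*\mu')(\xi).
\end{align*}
As $n\sim\log k/\log2$, substitution into \eqref{eq:pk} gives
$p(k)k^\delta(\log k)^{3/2}\to f(\xi)$. This completes the proof of Theorem
\ref{thm:main}. \qed

\begin{thebibliography}{99}

\bibitem{ABKV} V.~I. Afanasyev, C. B\"oinghoff, G. Kersting and V.~A. Vatutin,
\emph{Limit theorems for weakly subcritical branching processes in random
environment}, J. Theoret. Probab. \textbf{25} (2012), 703--732.

\bibitem{AT} R. Arratia and S. Tavar\'e, \emph{The cycle structure of random
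permutations}, Ann. Probab. \textbf{20} (1992), 1567--1591.

\bibitem{Bur} C. Burnette, \emph{Invariant subsets and invariable generation of
Ewens random permutations and cyclations}, arXiv:2611.41875.

\bibitem{DFG} P. Diaconis, J. Fulman and R. Guralnick, \emph{On fixed points of
permutations}, J. Algebraic Combin. \textbf{28} (2008), 189--218.

\bibitem{EFG} S. Eberhard, K. Ford and B. Green, \emph{Permutations fixing a
$k$-set}, Int. Math. Res. Not. IMRN (2016), no.~21, 6713--6731.

\bibitem{EH} P. Erd\H{o}s and R.~R. Hall, \emph{Some new results in probabilistic
group theory}, Comment. Math. Helv. \textbf{53} (1978), 448--457.

\bibitem{Ford} K. Ford, \emph{The distribution of integers with a divisor in a
given interval}, Ann. of Math. (2) \textbf{168} (2008), 367--433.

\bibitem{Smirnov} K. Ford, \emph{Sharp probability estimates for generalized
Smirnov statistics}, Monatsh. Math. \textbf{153} (2008), 205--216;
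arXiv:math/0609224.

\bibitem{GS} B. Green and M. Sawhney, \emph{The proportion of permutations fixing
a $k$-set}, arXiv:2604.28116.

\bibitem{LP} T. {\L}uczak and L. Pyber, \emph{On random generation of the
symmetric group}, Combin. Probab. Comput. \textbf{2} (1993), 505--512.

\bibitem{DLMF} F.~W.~J. Olver, D.~W. Lozier, R.~F. Boisvert and C.~W. Clark (eds.),
\emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

\bibitem{PPR} R. Pemantle, Y. Peres and I. Rivin, \emph{Four random permutations
conjugated by an adversary generate $S_n$ with high probability}, Random
Structures Algorithms \textbf{49} (2016), 409--428.

\bibitem{PS} Y. Peres and B. Solomyak, \emph{Absolute continuity of Bernoulli
convolutions, a simple proof}, Math. Res. Lett. \textbf{3} (1996), 231--239.

\end{thebibliography}

\end{document}
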